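\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\spin}{\mathsf{spin}}
\newcommand{\att}{\mathsf{att}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\LD}{\mathsf{LD}}
\newcommand{\LN}{\mathsf{LN}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bPi}{\mathbf{\Pi}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A valley Delta theorem for all Schur functions]{A valley Delta theorem for all Schur functions,\\ and the limits of Theta positivity}
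\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a cancellation-free formula for $\Theta_{e_k}\nabla s_\lambda$, for every $k$ and every partition $\lambda$, in terms of nested labelled Dyck paths with decorated contractible valleys. The valley Delta theorem is the case $\lambda=(1^n)$, and the Loehr--Warrington formula for $\nabla s_\lambda$ is the case $k=0$. We also prove that $\Theta_{e_k}\nabla s_\lambda$ is Schur positive up to an explicit sign. We then disprove the conjecture of D'Adderio, Iraci and Vanden Wyngaerd that such positivity holds for all the operators $\Theta_{s_\rho}$. The same method shows that the super nabla function $\nabla_* e_n$ is not monomial positive in general, and that the rectangular Delta conjecture admits no $q$-statistic in general.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{valley Delta conjecture} of Haglund, Remmel and Wilson \cite{HRW}, written with the Theta operators of \cite{DIV}, is the identity
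\begin{equation}\label{eq:valley}
\Theta_{e_k}\nabla e_n=\Delta'_{e_{n-1}}e_{n+k}=\sum_{\pi\in\LD(n+k)^{\bullet k}}q^{\dinv(\pi)}t^{\area(\pi)}x^\pi ,
\end{equation}
where the sum is over labelled Dyck paths with $k$ decorated contractible valleys (the notation is explained in Sections~\ref{sec:comb} and~\ref{sec:sf}).

Its companion, the rise version, was settled in \cite{DM,BHMPS-Delta}. For \eqref{eq:valley}, D'Adderio and Iraci \cite{DI} obtained the Schr\"oder case, at a time when even the symmetry of the sum was open. The whole identity was proved very recently by Bai, Gu, Lin, Qiu and Zhang \cite{BGLQZ}, as a case of the formula for $\Theta_{e_l}\Theta_{e_k}\nabla e_n$ conjectured by Interdonato and Iraci \cite{II}.

These results concern $e_n$ and its refinements. For $\nabla$ alone much more is known. Loehr and Warrington \cite{LW} conjectured a formula for $\nabla s_\lambda$, hence for the whole operator, and it was proved by Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS-nests}, and again by Kim and Oh \cite{KO}. Our first result determines the whole operator $\Theta_{e_k}\nabla$ in the same way. For a partition $\lambda$ with Durfee square of side $d$, set $\spin(\lambda)\coloneqq\sum_{r=1}^d(\lambda_r-r)$.

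\begin{theorem}\label{thm:main}
For every nonempty partition $\lambda$ and every $k\geq0$,
\[
\Theta_{e_k}\nabla s_\lambda=(-q)^{\spin(\lambda)}\sum_{\pi\in\LN(\lambda)^{\bullet k}}q^{\dinv(\pi)}t^{\area(\pi)}x^\pi ,
\]
where $\LN(\lambda)^{\bullet k}$ is the set of nests of type $\lambda$ with $k$ decorated valleys (Definition~\ref{def:decnest}).
\end{theorem}

The proof uses neither \eqref{eq:valley} nor the Loehr--Warrington formula. Its two inputs from Macdonald theory are the five-term relation of Garsia and Mellit \cite{GM} and the nabla formula of Carlsson and Mellit \cite{CM}.

D'Adderio, Iraci and Vanden Wyngaerd \cite{DIV} conjectured that the Schur positivity properties of $\nabla$ survive the application of any operator $\Theta_{s_\rho}$, and in particular that $\Theta_{s_\rho}\nabla e_n$ is always Schur positive. When $\rho$ is a column, we prove this with an arbitrary Schur function in place of $e_n$.

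\begin{theorem}\label{thm:positive}
For every nonempty partition $\lambda$ and every $k\geq 0$, the Schur coefficients of $(-1)^{\spin(\lambda)}\Theta_{e_k}\nabla s_\lambda$ lie in $\N[q,t]$.
\end{theorem}

The general conjecture, however, is false, and the reason for its failure also settles two other questions. The functions $\Xi e_\lambda$, and their generating function $\nabla_*e_n$, have been studied through positive combinatorial models at $t=1$ \cite{DILRV,IR,BHIR}. The rectangular Delta conjecture of Iraci, Pagaria, Paolini and Vanden Wyngaerd \cite{IPPV} gives a model for $\Theta_{e_k}e_{m,n}$ at $q=1$. In both cases one would like a second statistic recovering the missing variable. In general there is none.

\begin{theorem}\label{thm:negative}
None of the following coefficients lies in $\N[q,t]$.
\begin{enumerate}
\item The coefficients of $s_{444}$ and of $m_{444}$ in $\Theta_{s_{3332}}\nabla e_1$, and the coefficient of $s_{544}$ in $\Theta_{e_1}^{12}\nabla e_1$.
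\item The coefficient of $m_{444}[X]\,m_{444}[Y]$ in $\nabla_*e_{12}$, that is, the coefficient of $m_{444}$ in $\Xi e_{444}$.
\item The coefficient of $m_{333}$ in $\Theta_{e_1}e_{2,8}$.
\end{enumerate}
Moreover, if the Durfee square of $\rho$ has odd side $d\geq3$, then $\Theta_{s_\rho}\nabla e_n$ is not Schur positive for $n=1+\rho_1-\rho_2+d-\rho_{d+1}$.
\end{theorem}

Sections~\ref{sec:comb} and~\ref{sec:sf} contain the definitions and the results that we quote. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, Theorem~\ref{thm:positive} in Section~\ref{sec:positive} and Theorem~\ref{thm:negative} in Section~\ref{sec:negative}. Section~\ref{sec:future} lists what we leave open.

\section{Combinatorial definitions}\label{sec:comb}

We record a vertical step of a labelled path by its height and its label.

\begin{definition}
A \emph{letter} is a pair $v=(a,w)$ of integers, with \emph{height} $a\geq0$ and \emph{label} $w\geq1$. We set $\wt(v)\coloneqq t^ax_w$ and $v^+\coloneqq(a+1,w)$. Letters are totally ordered: $(a,w)<(a',w')$ if $a<a'$, or if $a=a'$ and $w>w'$. We say that $u$ \emph{attacks} $v$ if $v<u<v^+$.
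\end{definition}

Thus $u$ attacks $v$ when it has the same height and a smaller label, or when it is one unit higher and has a larger label. For a word $W=v_1\cdots v_n$ we set $\wt(W)\coloneqq\prod_i\wt(v_i)$ and
\[
\dinv(W)\coloneqq\#\{i<j\mid v_i\text{ attacks }v_j\},\qquad
\att_W(v)\coloneqq\#\{i\mid v_i\text{ attacks }v\}.
\]

\begin{definition}
A \emph{labelled Dyck path} is a word $v_1\cdots v_n$ such that $v_1$ has height $0$ and $v_{i+1}<v_i^+$ for all $i$. Its \emph{contractible valleys} are the steps $i\geq2$ with $v_i<v_{i-1}$. A \emph{valley-decorated path} is a labelled Dyck path in which some contractible valleys are decorated. We write $\LD(n)^{\bullet k}$ for the set of those with $n$ steps and $k$ decorations.
\end{definition}

These are the objects of \cite{HRW,DI}. In \eqref{eq:valley}, $t^{\area(\pi)}x^\pi$ is the product of the weights of all the steps, and $\dinv(\pi)$ is the number of pairs $i<j$ with $v_i$ undecorated and attacking $v_j$, minus $k$.

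\begin{lemma}\label{lem:anchor}
The undecorated steps of a valley-decorated path form a labelled Dyck path. Each decorated step is attacked by some earlier undecorated step; we call the last such step its \emph{anchor}. Recording the anchor and the letter of each decorated step is a bijection from the valley-decorated paths with undecorated steps $u_1\cdots u_n$ to the finite sets of pairs $(i,v)$ such that $u_i$ attacks $v$.
\end{lemma}

\begin{proof}
The decorated letters directly following $u_i$ decrease strictly and are smaller than $u_i$. If $i<n$, the only other requirement is that $u_{i+1}<v^+$ for the last of them, equivalently for each of them. In particular $u_{i+1}<u_i^+$. Call $i$ a \emph{slot} for $v$ if $v<u_i$, and either $i=n$ or $u_{i+1}<v^+$. A valley-decorated path with undecorated steps $u_1\cdots u_n$ is then the same as a finite set of pairs $(i,v)$ with $i$ a slot for $v$.

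Fix $v$. If $u_i\geq v^+$, then $i>1$ and $u_{i-1}>v$. Hence the steps greater than $v$ split into blocks of consecutive steps, each consisting of one step attacking $v$ followed by steps $\geq v^+$. The slots for $v$ are the last steps of the blocks, and the corresponding anchors are their first steps.
\end{proof}

This lemma is a form of the insertion procedure of Haglund and Sergel \cite{HS}; see also \cite{IV}.

\begin{definition}
Let $\lambda$ have Durfee square of side $d$. Consider the cells $(r,c)$ with row index $1\leq r\leq d$ and column index $2r-\lambda_r\leq c\leq\lambda'_r$. A \emph{nest} of type $\lambda$ is a filling $T$ of these cells by letters such that
\begin{itemize}
\item[(N1)] each row, read from left to right, is a labelled Dyck path;
\item[(N2)] $T(r,c)\geq T(r+1,c)^+$ whenever both cells exist;
\item[(N3)] in the columns $c\leq d$, a letter has height $0$ only if it is the first of its row.
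\end{itemize}
The \emph{reading order} lists the cells by increasing $c$, and within a column by increasing $r$. We use it to regard $T$ as a word. The set of nests of type $\lambda$ is denoted by $\LN(\lambda)$.
\end{definition}

The length of row $r$ is the $r$-th diagonal hook length of $\lambda$. Nests are a tableau form of the nested labelled Dyck paths of \cite{LW} (compare \cite{KO}), but we make no use of this identification.

\begin{definition}\label{def:decnest}
We denote by $\LN(\lambda)^{\bullet k}$ the set of $d$-tuples $\pi=(\pi_1,\dots,\pi_d)$ of valley-decorated paths, with $k$ decorations in total, such that the undecorated steps of $\pi_1,\dots,\pi_d$ are the rows of a nest $T\in\LN(\lambda)$. We define $t^{\area(\pi)}x^\pi$ as the product of the weights of all the steps, and
\[
\dinv(\pi)\coloneqq\dinv(T)+\sum_{v\text{ decorated}}\#\{\text{cells of $T$ attacking $v$ and preceding its anchor}\}.
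\]
Here the anchor is taken in the path containing $v$, and ``preceding'' is meant strictly, in the reading order of $T$.
\end{definition}

For $\lambda=(1^n)$ there is a single row and (N3) is vacuous. So $\LN(1^n)^{\bullet k}=\LD(n+k)^{\bullet k}$, with the statistics of \eqref{eq:valley}.

For example, for $\lambda=(2,2)$ the first row occupies the columns $0,1,2$ and the second row occupies column $2$. The paths $\pi_1=(0,1)(1,3)(1,2)(0,1)^\bullet$ and $\pi_2=(0,2)$ form an element of $\LN(2,2)^{\bullet1}$ with area $2$ and monomial $x_1^2x_2^2x_3$. Its dinv is $3$: the letters $(0,1)$ and $(1,3)$ of $T$ attack $(0,2)$, and $(1,3)$ attacks the decorated step, whose anchor is $(1,2)$.

\begin{lemma}\label{lem:insertion}
With $(y;q)_h\coloneqq\prod_{i=0}^{h-1}(1-yq^i)$, we have
\[
\sum_{k\geq 0}z^k\sum_{\pi\in\LN(\lambda)^{\bullet k}}q^{\dinv(\pi)}t^{\area(\pi)}x^\pi
=\sum_{T\in\LN(\lambda)}q^{\dinv(T)}\wt(T)\prod_v(-z\,\wt(v);q)_{\att_T(v)} .
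\]
\end{lemma}

\begin{proof}
Fix $T$ and apply Lemma~\ref{lem:anchor} to each row. Choosing $\pi$ amounts to choosing, for each letter $v$, a subset of the cells attacking $v$. The $j$-th of these cells in reading order, if chosen, contributes $zq^{j-1}\wt(v)$.
\end{proof}

\section{Symmetric functions}\label{sec:sf}

We use the notation of \cite{DI}. So $\Lambda$ is the algebra of symmetric functions over $\Q(q,t)$, brackets denote plethystic substitution, $M\coloneqq(1-q)(1-t)$ and $f^*\coloneqq f[X/M]$. For a cell $c$ of $\mu$ with co-arm $a'$ and co-leg $l'$ set $\chi_c\coloneqq q^{a'}t^{l'}$, and let $B_\mu\coloneqq\sum_{c}\chi_c$. The operators $\nabla$, $\Delta_f$, $\Delta'_f$ and $\bPi$ multiply the modified Macdonald polynomial $\Ht_\mu$ by
\[
\prod_{c\in\mu}\chi_c,\qquad f[B_\mu],\qquad f[B_\mu-1],\qquad\prod_{c\in\mu/(1)}(1-\chi_c)
\]
respectively. For $F$ homogeneous of positive degree, we set
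\[
\Theta_fF\coloneqq\bPi(f^*\cdot\bPi^{-1}F),\qquad\Xi F\coloneqq M\Delta_{e_1}\bPi F^* .
\]
The super nabla operator \cite{BHIR} is defined by $\nabla_*\Ht_\mu=\Ht_\mu[X]\Ht_\mu[Y]$. The Cauchy identity and the Macdonald expansion of $e_n$ give $\nabla_*e_n=\sum_{\lambda\vdash n}m_\lambda[Y]\,(\Xi e_\lambda)[X]$.

We also need the operators $D_j$, $j\in\mathbb Z$, of \cite{GHT}:
\[
D(y)f=\sum_{j}y^jD_jf\coloneqq f[X+M/y]\sum_{i\geq0}(-y)^ie_i .
\]
One has $D_0=1-M\Delta_{e_1}$.

Let $\cP(z)\coloneqq\sum_kz^ke_k^*$, which we also regard as a multiplication operator, and let $\Delta(w)\coloneqq\sum_k(-w)^k\Delta_{e_k}$.

\begin{theorem}[Five-term relation \cite{GM}, in its dual form; see also \cite{DR}]
\[
\Delta(w)\cP(z)\Delta(w)^{-1}=\cP(z)\nabla\cP(-zw)\nabla^{-1}.
\]
\end{theorem}

In positive degrees all the eigenvalues of $\Delta(w)$ contain the factor $1-w$, which cancels on the left-hand side. Setting $w=1$, for $g$ homogeneous of positive degree we get
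\begin{equation}\label{eq:five}
\sum_{k\geq0}z^k\Theta_{e_k}\nabla g=\cP(z)\,\nabla\bigl(g\,\cP(-z)\bigr).
\end{equation}

The next statement is the main formula of \cite{CM} for the first power of $\nabla$, written in terms of letters.

\begin{theorem}[Carlsson--Mellit \cite{CM}]\label{thm:CM}
\[
\nabla e_n\left[\frac{XY}{M}\right]=\sum_Sq^{\mathsf{inv}(S)}\prod_{(v,b)}\frac{(\wt(v)\,y_b)^{S(v,b)}}{(q;q)_{S(v,b)}} .
\]
Here $\nabla$ acts on $X$, the sum is over multisets $S$ of $n$ pairs (letter, positive integer) with multiplicities $S(v,b)$, and $\mathsf{inv}(S)$ is the sum of $S(u,b)S(v,b')$ over all $u$ attacking $v$ and all $b>b'$.
\end{theorem}

Taking $Y=1$ recovers the classical identity $\nabla e_n^*=h_n^*$, that is,
\begin{equation}\label{eq:vacuum}
\nabla\bigl(\cP(-z)\cdot1\bigr)=\cP(z)^{-1}.
\end{equation}

\section{The valley formula for Schur functions}\label{sec:main}

The plan is as follows. First we lift $\nabla g$, for any $g$, to an element $L(g)$ of a ring of $q$-commuting letters, and we show that on this lift $\Theta_{e_k}$ acts by the product in Lemma~\ref{lem:insertion}. Then we write $L(s_\lambda)$ as a determinant and identify it with the enumerator of nests.

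It is enough to work with the variables $x_1,\dots,x_N$, for an arbitrary $N$. In this section all labels are at most $N$, and we identify the letter $(a,w)$ with $aN+N-w\in\N$. This respects the order, $v^+=v+N$, and the letters of height $0$ are $0,\dots,N-1$.

Let $\cA$ be the $\Q(q)$-algebra of formal series in variables $X_v$, $v\in\N$, subject to
\[
X_uX_v=qX_vX_u\quad\text{if }0<u-v<N,\qquad X_uX_v=X_vX_u\quad\text{if }u-v\geq N .
\]
For a word $W$ let $X_W$ be the corresponding product. Each element of $\cA$ is uniquely a formal combination of the $X_W$ with $W$ weakly increasing. So there is a linear map
\[
\ev\colon\cA\to\Q(q)[[t,x_1,\dots,x_N]],\qquad\ev(X_W)=q^{\dinv(W)}\wt(W)\quad\text{for every word }W .
\]
Let $\sigma$ be the endomorphism of $\cA$ given by $X_v\mapsto X_{v+N}$. A letter $u$ attacks $v$ if and only if $v^+$ attacks $u$. Hence, for $G$ homogeneous of degree $j$,
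\begin{equation}\label{eq:rotate}
\ev\bigl(\sigma(G)F\bigr)=t^j\,\ev(FG).
\end{equation}
A rotation of this kind is also used in \cite{CM} to deduce the shuffle theorem.

\subsection{Algebraic identities}

A \emph{chain} is a word $v_1\cdots v_j$ with $v_{i+1}\geq v_i+N$ for all $i$. Let $K_j^{\geq p}$ be the sum of $X_W$ over the chains of length $j$ with all letters $\geq p$; it is $1$ for $j=0$ and $0$ for $j<0$. Set
\[
A(y)\coloneqq\sum_jK_j^{\geq0}y^j,\qquad B(y)\coloneqq\sum_jK_j^{\geq N}y^j=\sigma A(y),\qquad C(y)\coloneqq A(y)-B(y).
\]
Thus $C(y)$ enumerates the chains that start at height $0$. The first part of the next lemma is known from the theory of chromatic quasisymmetric functions \cite{SW,BEPS}.

\begin{lemma}\label{lem:chains}
For fixed $p$, the elements $K_j^{\geq p}$ commute. Moreover, there are series $F,G\in\cA[[y,y']]$, symmetric in $y$ and $y'$, such that
\[
B(y)C(y')=y'F+qG,\qquad C(y)B(y')=yF+G .
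\]
\end{lemma}

\begin{proof}
Consider the ordered pairs of chains with a given multiset union, with $y$ and $y'$ marking the lengths of the left and of the right chain. A letter common to the two chains commutes with all the others and contributes $yy'$. The remaining letters, in increasing order, split into maximal strings whose consecutive differences are less than $N$. Along a string the letters alternate between the two chains, and only consecutive ones attack. Each string can be distributed in either of the two alternating ways, independently of the other strings.

We now rearrange the product increasingly. A string of length $2i+1$ contributes $(qyy')^iy$ or $(qyy')^iy'$, according as its smallest letter is in the left or in the right chain. In the same two cases, a string of length $2i$ contributes $q^{i-1}(yy')^i$ or $q^i(yy')^i$. The total for each string is symmetric in $y,y'$, which proves the first claim.

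In $B(y)C(y')$ and $C(y)B(y')$ the union has exactly one letter of height $0$. It is the smallest letter of the first string, and it must lie in the right chain in the first product, and in the left chain in the second. The other strings are unconstrained. The unions whose first string has odd length give $F$, and the others give $G$.
\end{proof}

So there is an algebra homomorphism $\varphi$ from symmetric functions over $\Q(q)$ to $\cA$ with $\varphi(h_j)=K_j^{\geq0}$. Let
\[
E(z)\coloneqq\sum_{n_0,n_1,\ldots\geq0}\frac{(zX_0)^{n_0}}{(q;q)_{n_0}}\,\frac{(zX_1)^{n_1}}{(q;q)_{n_1}}\cdots .
\]

\begin{lemma}\label{lem:phi}
We have $\sum_jz^j\varphi\bigl(e_j[X/(1-q)]\bigr)=E(z)$. For every symmetric function $f$ over $\Q(q)$,
\[
\ev\,\varphi(f)=\nabla\bigl(f[X/(1-t)]\bigr).
\]
\end{lemma}

\begin{proof}
The series $\mathcal E(z)=\sum_jz^je_j[X/(1-q)]$ satisfies $\mathcal E(qz)=\bigl(\sum_j(-z)^jh_j\bigr)\mathcal E(z)$. An equation of this form has a unique solution with constant term $1$, so for the first claim it suffices to prove $A(-z)E(z)=E(qz)$.

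The coefficient of $(zX_0)^{n_0}(zX_1)^{n_1}\cdots$ in $A(-z)E(z)$, multiplied by $\prod_v(q;q)_{n_v}$, is
\[
\sum_{W\text{ chain}}\ \prod_{v\in W}(q^{n_v}-1)\,q^{n_{v-1}+\dots+n_{v-N+1}},
\]
where $n_v=0$ for $v<0$. Let $Z_j$ be the part of this sum coming from chains with letters $\leq j$. Then $Z_j=1$ for $j<0$, and
\[
Z_j=Z_{j-1}+(q^{n_j}-1)\,q^{n_{j-1}+\dots+n_{j-N+1}}Z_{j-N}.
\]
By induction $Z_j=q^{n_0+\dots+n_j}$, as required.

Theorem~\ref{thm:CM} says that $\nabla\bigl(\cP(y_r)\cdots\cP(y_1)\cdot 1\bigr)=\ev\bigl(E(y_r)\cdots E(y_1)\bigr)$. This proves the second claim for the functions $f=e_\mu[X/(1-q)]$, which form a basis.
\end{proof}

\begin{definition}
Let $g$ have rational coefficients, and write $g[X+Y]=\sum_ig_i'[X]g_i''[Y]$ with homogeneous $g_i',g_i''$. We set
\[
L(g)\coloneqq\sum_i\sigma\varphi\bigl(g_i'[-X]\bigr)\cdot\varphi(g_i'')\in\cA .
\]
\end{definition}

\begin{theorem}\label{thm:universal}
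Let $g$ be homogeneous of positive degree, and write $L(g)=\sum_Wc_WX_W$, a sum over words. Then
\[
\sum_{k\geq0}z^k\Theta_{e_k}\nabla g=\sum_Wc_W\,q^{\dinv(W)}\wt(W)\prod_v(-z\,\wt(v);q)_{\att_W(v)} .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:rotate} and Lemma~\ref{lem:phi},
\begin{align*}
\ev\bigl(L(g)E(-z)\bigr)&=\sum_it^{\deg g_i'}\,\ev\Bigl(\varphi(g_i'')\,E(-z)\,\varphi\bigl(g_i'[-X]\bigr)\Bigr)\\
&=\nabla\left(\cP(-z)\sum_ig_i'\left[\frac{-tX}{1-t}\right]g_i''\left[\frac X{1-t}\right]\right)=\nabla\bigl(g\,\cP(-z)\bigr).
\end{align*}
On the other hand, each letter $v$ taken from $E(-z)$ is attacked by $\att_W(v)$ letters of $W$, and by no earlier letter of $E(-z)$. So
\[
\ev\bigl(X_WE(-z)\bigr)=\ev(X_W)\prod_v\sum_{n\geq0}\frac{\bigl(-zq^{\att_W(v)}\wt(v)\bigr)^n}{(q;q)_n}
=\frac{\ev(X_W)}{\prod_v\bigl(-zq^{\att_W(v)}\wt(v);q\bigr)_\infty}.
\]
Multiply by $\cP(z)=\prod_v(-z\,\wt(v);q)_\infty$ and apply \eqref{eq:five}.
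\end{proof}

The product in this theorem depends on the heights of the individual letters, which $\ev$ forgets. A formula for $\nabla s_\lambda=\ev\,L(s_\lambda)$ is therefore not enough: we have to compute $L(s_\lambda)$ itself.

\subsection{Combinatorial identities}

\begin{theorem}\label{thm:lift}
In $\cA$ we have $L(s_\lambda)=(-q)^{\spin(\lambda)}\sum_{T\in\LN(\lambda)}X_T$.
\end{theorem}

The idea of reaching nested Dyck paths through a determinant in three families of chains is due to Kim and Oh \cite{KO}.

Put $m\coloneqq\lambda_1$, $\ell\coloneqq\ell(\lambda)$ and $\gamma_i\coloneqq m-\lambda_i+i-1$ for $1\leq i\leq\ell$. The $\gamma_i$ increase strictly, and $\gamma_i<m$ if and only if $i\leq d$. Let $\eta_0,\eta_1,\ldots$ be anticommuting variables which commute with $\cA$, with $\eta_j=0$ for $j\geq m+\ell$. Let $A_\beta$, $B_\beta$, $C_\beta$ be the images of $y^\beta A(y)$, $y^\beta B(y)$, $y^\beta C(y)$ under $y^j\mapsto\eta_j$. We claim that
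\begin{equation}\label{eq:det}
B_0B_1\cdots B_{m-1}\,A_{\gamma_1}\cdots A_{\gamma_\ell}=L(s_\lambda)\,\eta_0\eta_1\cdots\eta_{m+\ell-1}.
\end{equation}
Indeed, the $\ell$-subsets of $\{0,\dots,m+\ell-1\}$ are the sets $\{m-\mu_i+i-1\mid 1\leq i\leq \ell\}$ for $\mu\subseteq(m^\ell)$, with complements $\{\mu'_i+m-i\mid1\leq i\leq m\}$ \cite[I, (1.7)]{Mac}. By the Jacobi--Trudi identity, the corresponding coefficient in the product of the $A$'s is $\varphi(s_{\lambda/\mu})$, and the complementary coefficient in the product of the $B$'s is $\sigma\varphi(s_{\mu'})$. Merging the two sets gives the sign $(-1)^{|\mu|}$. Since $s_\mu[-X]=(-1)^{|\mu|}s_{\mu'}$, this proves \eqref{eq:det}.

The next lemma lets us sort the factors of \eqref{eq:det}.

\begin{lemma}\label{lem:sort}
For $0\leq\gamma\leq\delta$, let $\mathbf B\coloneqq B_{\gamma+1}\cdots B_\delta$. Then
\[
\text{(a)}\ \ \mathbf B\,C_\gamma=(-q)^{\delta-\gamma}C_\gamma\mathbf B,\qquad\qquad
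\text{(b)}\ \ \mathbf B\,C_\delta=(-1)^{\delta-\gamma}C_\delta\mathbf B .
\]
\end{lemma}

\begin{proof}
For a series $H$ symmetric in $y,y'$, let $H[\alpha,\beta]$ be the image of $y^\alpha y'^\beta H$ under $y^iy'^j\mapsto\eta_i\eta_j$. Then $H[\alpha,\beta]=-H[\beta,\alpha]$. By Lemma~\ref{lem:chains}, the $B_\alpha$ anticommute and square to zero, and
\[
B_\alpha C_\beta=F[\alpha,\beta+1]+qG[\alpha,\beta],\qquad C_\beta B_\alpha=-F[\alpha,\beta+1]-G[\alpha,\beta].
\]
Eliminating first $G$ and then $F$, we obtain
\begin{align}
B_\alpha C_\beta+qC_\beta B_\alpha&=(1-q)F[\alpha,\beta+1],\label{eq:relF}\\
B_\alpha C_\beta+C_\beta B_\alpha&=(q-1)G[\alpha,\beta].\label{eq:relG}
\end{align}

We prove (a) and (b) together, by induction on $\delta-\gamma$. The case $\delta=\gamma$ is trivial, and the case $\delta=\gamma+1$ follows from $F[\delta,\delta]=G[\delta,\delta]=0$. Otherwise write $\mathbf B=\mathbf B'B_\delta=B_{\gamma+1}\mathbf B''$. By \eqref{eq:relF},
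\[
\mathbf B'(B_\delta C_\gamma+qC_\gamma B_\delta)=-\mathbf B'(B_{\gamma+1}C_{\delta-1}+qC_{\delta-1}B_{\gamma+1}).
\]
This vanishes, because $\mathbf B'B_{\gamma+1}=0$ and $\mathbf B'C_{\delta-1}=\pm C_{\delta-1}\mathbf B'$ by (b). So $\mathbf BC_\gamma=-q\mathbf B'C_\gamma B_\delta$, and (a) follows by induction. By \eqref{eq:relG},
\[
(B_{\gamma+1}C_\delta+C_\delta B_{\gamma+1})\mathbf B''=-(B_\delta C_{\gamma+1}+C_{\gamma+1}B_\delta)\mathbf B''.
\]
This vanishes, because $B_\delta\mathbf B''=0$ and $C_{\gamma+1}\mathbf B''$ is a multiple of $\mathbf B''C_{\gamma+1}$ by (a). So $C_\delta\mathbf B=-B_{\gamma+1}C_\delta\mathbf B''$, and (b) follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
\emph{Sorting.} For $\gamma<m$ and $\mathbf B=B_{\gamma+1}\cdots B_{m-1}$, Lemma~\ref{lem:sort}(a) and $B_\gamma^2=0$ give
\[
B_\gamma\mathbf BA_\gamma=B_\gamma\mathbf BC_\gamma=(-q)^{m-1-\gamma}B_\gamma A_\gamma\mathbf B .
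\]
Apply this to \eqref{eq:det} for $\gamma=\gamma_1,\dots,\gamma_d$ in turn. Since $m-1-\gamma_i=\lambda_i-i$, we get
\[
L(s_\lambda)\,\eta_0\cdots\eta_{m+\ell-1}=(-q)^{\spin(\lambda)}R_0R_1\cdots R_{m+\ell-1},
\]
where the $R_s$ are the factors of \eqref{eq:det} in order of weakly increasing index, with $B_\beta$ before $A_\beta$. Let $\beta_s$ be the index of $R_s$.

The coefficient of $\eta_0\cdots\eta_{m+\ell-1}$ in $R_0\cdots R_{m+\ell-1}$ is a signed sum over \emph{systems}. A system consists of a permutation $(\varepsilon_s)$ of $\{0,\dots,m+\ell-1\}$ with $\varepsilon_s\geq\beta_s$ and, for each $s$, a chain
\[
p_s(\beta_s),\ p_s(\beta_s+1),\ \dots,\ p_s(\varepsilon_s-1),
\]
whose letters are $\geq N$ if $R_s$ is a $B$. Its weight is the sign of the permutation times the ordered product of the chains. Set $p_s(\varepsilon_s)\coloneqq\infty$. Set also $p_s(\beta_s-1)\coloneqq0$ if $R_s$ is a $B$, and $p_s(\beta_s-1)\coloneqq-N$ if $R_s$ is an $A$. All the conditions on the chains then read $p_s(j)\geq p_s(j-1)+N$.

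\smallskip
\emph{Cancellation.} We use an exchange of tails in the style of Lindstr\"om--Gessel--Viennot and of \cite{Gas}. Call $(s,j)$ a \emph{crossing} if
\[
\beta_{s+1}\leq j\leq\min(\varepsilon_s,\varepsilon_{s+1})\qquad\text{and}\qquad p_{s+1}(j)\geq p_s(j-1)+N .
\]
In a system with crossings, select the one with $j$ minimal and, for this $j$, with $s$ maximal. We claim that
\begin{equation}\label{eq:heads}
p_{s+1}(j-1)\leq p_s(j-1).
\end{equation}
If $j>\beta_{s+1}$, then $(s,j-1)$ is not a crossing, so $p_{s+1}(j-1)<p_s(j-2)+N\leq p_s(j-1)$. If $j=\beta_{s+1}$, then $p_{s+1}(j-1)\leq0\leq p_s(j-1)$, because either $\beta_s<j$ or $R_s$ is a $B$.

Call $p_s(j),p_s(j+1),\ldots$ and $p_{s+1}(j),p_{s+1}(j+1),\ldots$ the two \emph{tails}. They are chains with letters $\geq p$, where $p\coloneqq p_s(j-1)+N$. Replace them by any two such chains, either of the same lengths, or of the exchanged lengths, in which case $\varepsilon_s$ and $\varepsilon_{s+1}$ are exchanged. By \eqref{eq:heads} the result is again a system. It has the same selected crossing: $(s,j)$ is still a crossing, and the crossings $(s',j')$ with $j'<j$, or with $j'=j$ and $s'>s$, do not depend on the tails.

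These replacements partition the systems with crossings into classes. By \eqref{eq:heads}, the letters $p_{s+1}(j')$ with $j'<j$ commute with the tail of chain $s$. So the total weight of a class has the form
\[
\pm X_U\Bigl(K^{\geq p}_{\varepsilon_s-j}K^{\geq p}_{\varepsilon_{s+1}-j}-K^{\geq p}_{\varepsilon_{s+1}-j}K^{\geq p}_{\varepsilon_s-j}\Bigr)X_V
\]
for two words $U,V$. It vanishes by Lemma~\ref{lem:chains}.

\smallskip
\emph{The remaining systems.} If $\varepsilon_{s+1}<\varepsilon_s$, then $(s,\varepsilon_{s+1})$ is a crossing. So a system without crossings has $\varepsilon_s=s$ for all $s$, and positive sign. Write chain $s$ in column $c=s-m+1$, by setting $T(r,c)\coloneqq p_s(s-r)$ for $1\leq r\leq s-\beta_s$. There are three kinds of columns.
\begin{itemize}
\item The factor $A_{\gamma_i}$ with $i\leq d$ has position $s=\gamma_i+i$. It gives column $2i-\lambda_i\leq d$, with $i$ cells.
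\item The factors $B_\beta$ give the other columns $c\leq d$. Column $c$ has one cell for each $A$ to its left, that is, for each $i\leq d$ with $2i-\lambda_i<c$.
\item The factor $A_{\gamma_i}$ with $i>d$ has position $s=m+i-1$. It gives column $i$, with $\lambda_i$ cells.
\end{itemize}
Hence row $r$ occupies the columns $2r-\lambda_r\leq c\leq\lambda'_r$.

The absence of crossings with $j>\beta_s$ says that $T(r,c+1)<T(r,c)+N$. The case $j=\beta_s$ arises only for consecutive factors $B_\beta A_\beta$, and it says that the first letter of each row is smaller than $N$. Together these conditions are (N1). The columns are chains, which is (N2). Given these, (N3) is the requirement that the columns coming from the $B$'s have letters $\geq N$. So the systems without crossings are exactly the nests. The letters in a column commute, so the weight of the system is $X_T$.
\end{proof}

\subsection{The main theorem}

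\begin{proof}[Proof of Theorem~\ref{thm:main}]
Substitute the expansion of Theorem~\ref{thm:lift} in Theorem~\ref{thm:universal}, and compare with Lemma~\ref{lem:insertion}. This proves the identity in $x_1,\dots,x_N$ for every $N$.
\end{proof}

\section{Schur positivity for a column}\label{sec:positive}

We deduce Theorem~\ref{thm:positive} from a skewing formula. For $g$ homogeneous of degree $n\geq1$, let $\hat g\coloneqq\nabla g\nabla^{-1}$, where $g$ acts by multiplication. We quote two facts about the action of the elliptic Hall algebra on $\Lambda$.
\begin{itemize}
\item[(H1)] The operator $\hat g$ is a linear combination of products $D_{b_1}\cdots D_{b_n}$. Replacing every $D_b$ by $(-1)^kD_{b+k}$ gives an operator $\hat g^{(k)}$ which is, up to sign, the operator denoted by $g[-MX^{1,k+1}]$ in \cite{BHMPS-line}. See \cite{BGLX} and \cite[Section~3]{BHMPS-line}.
\item[(H2)] Up to a global sign, the Schur coefficients of $s_\lambda[-MX^{1,k+1}]\cdot1$ are Laurent polynomials in $q,t$ with nonnegative integer coefficients. This follows from the $(m,n)$ Loehr--Warrington theorem of \cite{BHMPS-nests} and the Schur positivity of LLT polynomials \cite{GH}.
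\end{itemize}

For $g=e_n$, the next identity is due to Gillespie, Gorsky and Griffin \cite{GGG}.

\begin{proposition}\label{prop:skew}
We have $\Theta_{e_k}\nabla g=s_{((n-1)^k)}^\perp\bigl(\hat g^{(k)}\cdot1\bigr)$.
\end{proposition}

\begin{proof}
By \eqref{eq:five} and \eqref{eq:vacuum},
\[
\sum_kz^k\Theta_{e_k}\nabla g=\cP(z)\,\hat g\,\cP(z)^{-1}\cdot1 .
\]
By (H1), $\hat g$ is the constant term in $y=(y_1,\dots,y_n)$ of $\psi(y)D(y_1)\cdots D(y_n)$, for some Laurent polynomial $\psi$. Put $\Phi\coloneqq\psi(y)D(y_1)\cdots D(y_n)\cdot1$.

The substitution $X\mapsto X+M/y_i$ multiplies $\cP(z)$ by $1+z/y_i$. Hence $\cP(z)D(y_i)\cP(z)^{-1}=D(y_i)/(1+z/y_i)$, and $\Theta_{e_k}\nabla g$ is the constant term of $h_k(-y_1^{-1},\dots,-y_n^{-1})\,\Phi$. On the other hand, $\hat g^{(k)}\cdot1$ is the constant term of $\prod_i(-y_i)^{-k}\,\Phi$.

By the definition of $D(y)$, the series $\Phi$ is the product of $\prod_i\sum_j(-y_i)^je_j$ with a series independent of $X$. So $s_\nu^\perp\Phi=s_{\nu'}(-y_1,\dots,-y_n)\,\Phi$ by the dual Cauchy identity. It remains to note that
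\[
s_{(k^{n-1})}(-y_1,\dots,-y_n)\prod_i(-y_i)^{-k}=h_k(-y_1^{-1},\dots,-y_n^{-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Skewing by a Schur function preserves Schur positivity. So, by Proposition~\ref{prop:skew} and (H2), the function $(-1)^{\spin(\lambda)}\Theta_{e_k}\nabla s_\lambda$ is Schur positive up to a global sign. By Theorem~\ref{thm:main} its monomial coefficients lie in $\N[q,t]$. Hence the sign is positive, and the Schur coefficients are polynomials.
\end{proof}

\section{The failure of positivity in general}\label{sec:negative}

We compute the Theta operators at $q=t=0$. The Macdonald basis degenerates there, so we specialize one parameter at a time. We write $f\equiv g$ if $f$ and $g$ agree after setting first $t=0$ and then $q=0$. If a coefficient lies in $\N[q,t]$, then its value at $t=0$ lies in $\N[q]$, so it will be enough to find a negative term there. Let
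\[
\mathsf S\coloneqq D_0|_{q=t=0}=\sum_{i\geq0}(-1)^ie_ih_i^\perp .
\]

\begin{lemma}\label{lem:origin}
Let $f$ and $g$ be homogeneous of positive degree, with rational coefficients. At $t=0$ the matrices of $\Theta_f$ and $\Xi$ in the Schur basis have entries in $\Q[[q]]$, and
\begin{align}
\Theta_fg&\equiv(1-\mathsf S)^{-1}\bigl(f\cdot(1-\mathsf S)g\bigr),\label{eq:theta0}\\
\Xi g|_{t=0}&=g+q\bigl(\mathsf Sg-g+e_1e_1^\perp g\bigr)+O(q^2).\label{eq:xi0}
\end{align}
\end{lemma}

\begin{proof}
At $t=0$ the $\Ht_\mu$ become modified Hall--Littlewood polynomials, which form a basis over $\Q(q)$. On this basis $D_0$ has eigenvalues $q^{\mu_1}$, and $\bPi$ has eigenvalues $(q;q)_{\mu_1-1}=(q;q)_\infty/(q^{\mu_1};q)_\infty$. In the Schur basis $D_0$ has polynomial entries, and in each positive degree $\det(1-D_0)=\prod_\mu(1-q^{\mu_1})$ is a unit of $\Q[[q]]$. So, at $t=0$,
\[
\bPi=(q;q)_\infty\prod_{i\geq0}(1-q^iD_0)^{-1}
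\]
is an invertible matrix over $\Q[[q]]$, congruent to $(1-\mathsf S)^{-1}$ modulo $q$. This gives \eqref{eq:theta0}. Similarly, at $t=0$ we have $M\Delta_{e_1}\bPi=(1-D_0)\bPi=1+q(\mathsf S-1)+O(q^2)$ and $g^*=g+qe_1e_1^\perp g+O(q^2)$. This gives \eqref{eq:xi0}.
\end{proof}

\begin{lemma}\label{lem:bernstein}
Let $\mu$ have Durfee square of side $d\geq1$. If $\mu_{d+1}<d$, then $\mathsf Ss_\mu=0$. If $\mu_{d+1}=d$, then
\[
\mathsf Ss_\mu=(-1)^ds_{\mu^\sharp},\qquad\mu^\sharp\coloneqq(\mu_1+1,\dots,\mu_d+1,\mu_{d+2},\mu_{d+3},\dots).
\]
In particular $\mathsf S$ is nilpotent in each positive degree, and $(1-\mathsf S)^{-1}=\sum_{j\geq 0}\mathsf S^j$.
\end{lemma}

\begin{proof}
The operator $\omega\mathsf S\omega=\sum_i(-1)^ih_ie_i^\perp$ is the Bernstein operator $s_\nu\mapsto s_{(0,\nu_1,\nu_2,\dots)}$ \cite[I.5, Example~29]{Mac}. Take $\nu=\mu'$ and move the first row of the Jacobi--Trudi determinant down by $d$ places. The result is $(-1)^ds_{(\nu_1-1,\dots,\nu_d-1,d,\nu_{d+1},\dots)}$. If $\nu_d=d$, this determinant has two equal rows. Otherwise the index is the conjugate of $\mu^\sharp$.
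\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
We have $\nabla e_n\equiv h_n$, for instance by Theorem~\ref{thm:main}, and $\mathsf Sh_n=0$. So \eqref{eq:theta0} gives
\begin{equation}\label{eq:sum}
\Theta_f\nabla e_n\equiv\sum_{j\geq0}\mathsf S^j(f\,h_n).
\end{equation}

\smallskip
(1) We have $s_{3332}h_1=s_{4332}+s_{3333}+s_{33321}$. The operator $\mathsf S$ kills the first and the last term, while $\mathsf Ss_{3333}=-s_{444}$ and $\mathsf Ss_{444}=0$. Therefore
\[
\Theta_{s_{3332}}\nabla e_1\equiv s_{4332}+s_{3333}+s_{33321}-s_{444}.
\]
The first three shapes have more than three rows, so the coefficient of $m_{444}$ is also $-1$.

Next, $\Theta_{e_1}^{12}=\Theta_{e_1^{12}}$. We have $(5,4,4)=(4,3,3,3)^\sharp$, and $(4,3,3,3)$ is not of the form $\mu^\sharp$. These two shapes have $2574$ and $3432$ standard tableaux respectively. So the coefficient of $s_{544}$ in \eqref{eq:sum} is $2574-3432=-858$.

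\smallskip
(2) Apply \eqref{eq:xi0} to $g=e_4^3$, and evaluate the result in three variables. Both $g$ and $e_1^\perp g=3e_3e_4^2$ vanish. Moreover $e_4[X+1/y]$ becomes $e_3/y$, so $\mathsf Sg$ becomes the constant term of $e_3^3y^{-3}\sum_i(-y)^ie_i$, which is $-e_3^4$. Hence
\[
(\Xi e_{444})(x_1,x_2,x_3)\big|_{t=0}=-q\,x_1^4x_2^4x_3^4+O(q^2).
\]

\smallskip
(3) By the rational shuffle theorem \cite{Mel}, $e_{2,8}$ enumerates the labelled Dyck paths with $2$ east and $8$ north steps. The only path of area $0$ has two columns of length $4$, and it contributes $\sum_{i=0}^4q^is_{(2^{4-i},1^{2i})}$. So $e_{2,8}\equiv s_{2222}$. By Lemma~\ref{lem:bernstein} and the Pieri rule,
\begin{align*}
e_1(1-\mathsf S)s_{2222}&=e_1(s_{2222}-s_{332})=s_{3222}+s_{22221}-s_{432}-s_{3321}-s_{333}\\
&=(1-\mathsf S)(s_{3222}+s_{22221}-s_{333}).
\end{align*}
By \eqref{eq:theta0}, $\Theta_{e_1}e_{2,8}\equiv s_{3222}+s_{22221}-s_{333}$, in which $m_{333}$ has coefficient $-1$.

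\smallskip
Finally, let $\rho$ have Durfee square of odd side $d\geq3$. Define $\mu$ by $\mu_1=\rho_1+1$, $\mu_2=\rho_1$, $\mu_{d+1}=d$, and $\mu_i=\rho_i$ otherwise. Then $\mu/\rho$ is a horizontal strip of size $n=1+\rho_1-\rho_2+d-\rho_{d+1}$, so $s_\mu$ occurs once in $s_\rho h_n$. The map $\sharp$ is injective, so the coefficient of $s_{\mu^\sharp}$ in \eqref{eq:sum} can only come from $\mu^\sharp$, from $\mu$, and from the iterated preimages of $\mu$. The second row of $\mu^\sharp$ is longer than $\rho_1$, and the third row of any iterated preimage of $\mu$ is shorter than $\rho_3$. So none of these other shapes occurs in $s_\rho h_n$, and the coefficient is $(-1)^d=-1$.
\end{proof}

\section{Future directions}\label{sec:future}

Theorems~\ref{thm:main} and~\ref{thm:positive} involve a single operator $\Theta_{e_k}$. With three of them Schur positivity fails: by \eqref{eq:sum}, the coefficient of $s_{444}$ in $\Theta_{e_4}\Theta_{e_4}\Theta_{e_3}e_1$ specializes to $-1$. With two of them, the formula proved in \cite{BGLQZ} covers $\lambda=(1^n)$, and we do not know whether it extends to $\Theta_{e_l}\Theta_{e_k}\nabla s_\lambda$. Nor do we have a formula for the extended version $\Delta_{h_m}\Theta_{e_k}\nabla s_\lambda$.

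All our counterexamples come from shapes containing $(3,3,3)$. It is natural to ask whether $\Theta_{s_\rho}\nabla e_n$ is Schur positive whenever $\rho_3\leq2$.

Our counterexample for the rectangular Delta conjecture has $m<n$, and it does not affect the conjectured identity at $q=1$. It leaves open the existence of a $q$-statistic for $\Theta_{e_k}e_{m,n}$ when $m>n$.

\end{document}
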